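\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,enumitem,tikz-cd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{exa}[thm]{Example}
\setlist[enumerate]{label=(\Roman*)}

\newcommand{\bfC}{\mathbf{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}[3]{#1\stackrel{#2}{\blacktriangleleft}#3}
\newcommand{\ket}[1]{\lvert #1\rangle}

\title{Rule Algebras for Double-Pushout Rewriting with Arbitrary Matches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

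\begin{abstract}
Sequential composition of double-pushout (DPO) rules is known to be associative when matches are monomorphisms. We remove this restriction. In an adhesive category with pushouts and initial pushouts, linear rules with arbitrary matches compose associatively along certain essential overlaps, whose legs need not be monic. Linearity and initial pushouts are necessary, and among quasitoposes so is the van Kampen property. More is true once negative multiplicities are allowed. Every $\cM$-adhesive category of finite type has a unital associative rule algebra for arbitrary matches, with integer structure constants and with no assumption on unions. Under the van Kampen property the rules may be arbitrary as well. In the presence of finite limits and stable pushouts, the structure constants for linear rules are non-negative exactly when unions are effective.
\end{abstract}

\maketitle

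\section*{Introduction}

In double-pushout (DPO) rewriting, both in its original form for graphs~\cite{EPS} and in the setting of adhesive categories~\cite{LS}, a rule may be matched into an object by any morphism that satisfies the gluing condition. In particular, two items that the rule preserves may be sent to the same place.

Behr and Soboci\'nski~\cite{BS} proved that sequential composition of DPO rules is associative, and derived from this their \emph{rule algebras}. They work with linear rules in an $\cM$-adhesive category with $\cM$-effective unions, and they require all matches to lie in the class $\cM$ of monomorphisms. Their theorem has since been extended to sesqui-pushout rewriting~\cite{Behr} and to rules with conditions~\cite{BK}. The most general version we know is due to Behr, Harmer and Krivine~\cite{BHK}, who admit non-linear rules and replace effective unions by multi-sums; a categorification is given in~\cite{BMZ}. Matches remain monic throughout this line of work, and \cite{BHK} explicitly sets the other case aside.

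The classical Concurrency Theorem~\cite{EEPT,LS} does cover arbitrary matches, but it does not count derivations correctly. Take two rules that each inspect one point of a set. They can be applied in succession to an $n$-element set in $n^2$ ways. Their two jointly surjective overlaps give two composite rules, which together have $n^2+n$ matches. A product of rules needs a family of overlaps that accounts for each two-step derivation exactly once. In this paper we:
\begin{itemize}[label=$\triangleright$]
\item prove associativity for linear rules with \emph{arbitrary matches} in every adhesive or rm-adhesive category with pushouts and initial pushouts, which includes all presheaf categories (Theorem~\ref{thm:main}). The proof goes through a statement about general classes of matches, which has the associativity theorem of~\cite{BS} as a special case;
\item determine the range of this result. The required overlaps fail to exist without initial pushouts, and they fail for every rule with a non-monic leg. In a quasitopos they force the van Kampen property. For categories of finite type with pullbacks we give an exact criterion (Theorem~\ref{thm:nec});
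\item construct a unital associative rule algebra for arbitrary matches even where these overlaps do not exist. It is defined for linear rules in every $\cM$-adhesive category of finite type, and for \emph{all} rules in the rm-adhesive ones with finitely many pushout complements. Its structure constants are integers, and it is isomorphic to the algebra for monic matches (Theorem~\ref{thm:alg});
\item show that, given finite limits and stable pushouts, the structure constants for linear rules are non-negative if and only if unions are effective (Theorem~\ref{thm:pos}).
\end{itemize}

Several ingredients come from earlier work. Our universal families are the multi-initial families of Diers~\cite{Diers}. In the analysis of conflicts and dependencies they appear as the initial transformation pairs of Lambers et al.~\cite{LBOST}. Azzi, Corradini and Ribeiro~\cite{ACR} introduced conflict essences and showed, under assumptions met by categories of set-valued functors, that these determine the initial conflicts. The construction in our Theorem~\ref{thm:main} is a version of theirs. The existence of initial pairs is still taken as a separate hypothesis in the recent paper~\cite{LKLT}; we characterise it and use it for associativity. The passage between arbitrary and monic matches uses the quotient rules of Habel, M\"uller and Plump~\cite{HMP}, together with the inversion by which Lov\'asz~\cite{Lov} relates counts of homomorphisms to counts of embeddings.

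\medskip
\textbf{Structure of the paper.} Section~\ref{sec:bg} fixes the categorical background. Section~\ref{sec:dpo} treats concurrency, then associativity, then the necessity of the hypotheses. Rule algebras are constructed in Section~\ref{sec:alg}, where we also study the signs of their structure constants and work out examples. Section~\ref{sec:end} lists what remains open.

\section{Background: adhesivity and unions}\label{sec:bg}

We write $[K,A;C,X]$ for a commutative square made of a span $A\leftarrow K\to C$ and a cospan $A\to X\leftarrow C$. Pasting and cancellation of pushouts and of pullbacks are used freely.

Consider a commutative cube whose bottom face is a pushout $[K,A;C,X]$, and whose two side faces over $K\to A$ and $K\to C$ are pullbacks. The pushout is \emph{van Kampen (VK) for this cube} if the top face is a pushout precisely when the other two side faces are pullbacks.

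\begin{defi}[\cite{EEPT,EGH,GL,LS}]
Let $\cM$ be a class of monomorphisms of a category $\bfC$ that contains the isomorphisms and is closed under composition. Suppose that pullbacks and pushouts along $\cM$-morphisms exist, and that $\cM$ is stable under both.
\begin{itemize}[label=$\triangleright$]
\item $\bfC$ is \emph{$\cM$-adhesive} if pushouts along $\cM$-morphisms are VK for all cubes with vertical arrows in $\cM$.
\item It is \emph{weak adhesive HLR} if, in addition, pushouts of spans of $\cM$-morphisms are VK for all cubes.
\item It is \emph{rm-adhesive} if it has pullbacks, $\cM$ is the class of regular monomorphisms, and pushouts along $\cM$-morphisms are VK for all cubes.
\end{itemize}
The \emph{adhesive} categories are the rm-adhesive ones in which every monomorphism is regular. We say that $\bfC$ has \emph{effective unions} if $U+_{U\cap V}V\to X$ lies in $\cM$ for all $\cM$-subobjects $U,V$ of any object $X$. It has \emph{stable pushouts} if it has pullbacks and every pullback of a pushout along an $\cM$-morphism is a pushout.
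\end{defi}

Throughout, $\bfC$ is an $\cM$-adhesive category.

\subsection{Standard facts on pushouts}

\begin{lem}[{\cite{EEPT,EGH}; see also \cite[Section~1]{BS}}]\label{lem:basic}
Let $[K,A;C,X]$ be a pushout in which $K\to A$ or $K\to C$ lies in $\cM$.
\begin{enumerate}
\item The square is a pullback. In particular, $\cM$-morphisms are regular monomorphisms, and an $\cM$-morphism is invertible as soon as some pushout of it is.
\item Its pullback along any $\cM$-morphism $Y\to X$ is a pushout.
\item If $K\to A$ lies in $\cM$, then $K\to A\to X$ determines $C$ as an $\cM$-subobject of $X$.
\item If $A\to X$ factors through an $\cM$-subobject $Y$, then $[K,A;C\times_XY,Y]$ and $[C\times_XY,Y;C,X]$ are pushouts.
\end{enumerate}
\end{lem}

Item (IV) follows from (II) by cancellation. We also need two results of Garner and Lack.

\begin{lem}[{\cite[Prop.~2.4, Lemma~2.5, Thm.~3.3]{GL}}]\label{lem:GL}
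Let $\bfC$ have pullbacks, and let $\cM$ be the class of regular monomorphisms.
\begin{enumerate}
\item $\bfC$ is rm-adhesive if and only if it has stable pushouts and effective unions.
\item If $\bfC$ is rm-adhesive and $[K,A;C,X]$ is a pushout with $K\to A$ in $\cM$, then $A\times_XA$ is the union of the diagonal and $K\times_XK$.
\end{enumerate}
\end{lem}

By (I), inverse images in an rm-adhesive category preserve binary unions of $\cM$-subobjects. In particular, these unions and intersections distribute over each other.

\subsection{Initial pushouts and finiteness}

\begin{defi}
A \emph{supplement} of an $\cM$-subobject $S\subseteq P$ is an $\cM$-subobject $E\subseteq P$ such that $[E\cap S,E;S,P]$ is a pushout. We say that $\bfC$ has \emph{initial pushouts} if every $\cM$-subobject has a least supplement.
\end{defi}

This is the usual notion of initial pushout~\cite{EEPT}, restricted to $\cM$-morphisms. In an rm-adhesive category, $E$ is a supplement exactly when $E\cup S=P$. Supplements are then closed under intersection, so a least one exists if $P$ has finitely many $\cM$-subobjects. In a presheaf category, the least supplement is generated by the elements outside $S$.

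\begin{defi}
$\bfC$ is of \emph{finite type} if it has finite colimits, every morphism is an epimorphism followed by an $\cM$-morphism, and every object has finitely many quotients (epimorphisms out of it, up to isomorphism).
\end{defi}

In such a category the factorisations are unique, and $\cM$ is the class of regular monomorphisms. Hom-sets are finite, because $f\colon A\to X$ is determined by the quotient $[f,\id]\colon A+X\to X$. Each $X$ has finitely many $\cM$-subobjects, because $S\subseteq X$ is determined by the quotient $X+X\to X+_SX$. Note also that a proper quotient of $X$ has fewer quotients than $X$.

Examples are finite presheaves on a finite category, such as finite sets and finite directed multigraphs; finite simple graphs, with $\cM$ the edge-reflecting injections; and the category $\mathbf{uGraph}$ of finite undirected multigraphs of~\cite{BS}.

\section{DPO rewriting with arbitrary matches}\label{sec:dpo}

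A \emph{rule} is a span $p=(O\leftarrow K\to I)$, read from right to left as in~\cite{BS}. We call $K$ its \emph{interface}. The rule is \emph{input-linear} if $K\to I$ lies in $\cM$, and \emph{linear} if both legs do. We write $\id_B$ for the rule $(B=B=B)$.

\begin{defi}
A \emph{derivation} $D$ of a sequence of rules $(p_n,\dots,p_1)$ consists of objects $X_0,\dots,X_n$ and, for each $j$, two pushout squares
\[
\begin{tikzcd}[row sep=1.4em]
O_j\ar[d] & K_j\ar[l]\ar[r]\ar[d] & I_j\ar[d]\\
X_j & C_j\ar[l]\ar[r] & X_{j-1}.
\end{tikzcd}
\]
The arrows $I_j\to X_{j-1}$ are its \emph{matches}, and $X_0$ is its \emph{source}. Its \emph{composite} $q(D)=(X_n\leftarrow H\to X_0)$ is the composite, by pullback, of the spans in the bottom row.

An \emph{extension} $D\to D'$ is a family of arrows $X_j\to X_j'$ and $C_j\to C_j'$ that commutes with all the arrows of $D$ and $D'$ and is the identity on the rules. Derivations and extensions form a category $\Der(p_n,\dots,p_1)$.
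\end{defi}

By cancellation, the squares $[C_j,X_j;C_j',X_j']$ and $[C_j,X_{j-1};C_j',X_{j-1}']$ of an extension are pushouts.

A \emph{class of matches} is a class $\cN$ of morphisms that contains the isomorphisms, is closed under composition, and is stable under pushout and pullback along $\cM$-morphisms. An \emph{$\cN$-extension} is one with all $C_j\to C_j'$ in $\cN$. The subcategory $\Der_\cN$ consists of the derivations with all $K_j\to C_j$ in $\cN$, and of the $\cN$-extensions between them. For linear rules, the condition on derivations says just that the matches lie in $\cN$. When $\cN$ is not mentioned, it is the class of all morphisms.

We shall refer to three settings.
\begin{itemize}[leftmargin=3em]
\item[(L)] $\bfC$ is $\cM$-adhesive and rules are linear.
\item[(IL)] $\bfC$ is weak adhesive HLR and rules are input-linear.
\item[(G)] $\bfC$ is rm-adhesive and rules are arbitrary.
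\end{itemize}
In each setting, composites exist and are again rules of that setting.

\subsection{Extensions and the concurrency theorem}

The next lemma is the familiar core of the Concurrency Theorem; compare~\cite{EEPT,LS} and the horizontal composition and decomposition properties of~\cite{BHK}. We need it as an equivalence of categories.

\begin{lem}\label{lem:ext}
Let $\cN$ be any class of matches in setting \textup{(L)}, and let $\cN=\cM$ in settings \textup{(IL)} and \textup{(G)}. Let $D\in\Der(p_2,p_1)$. For every $\cN$-extension $D\to D'$, the induced map of spans $q(D)\to q(D')$ is an object of $\Der_\cN(q(D))$.

This defines an equivalence from the category of $\cN$-extensions of $D$, with the $\cN$-extensions under $D$ as morphisms, to $\Der_\cN(q(D))$. It leaves the end objects $X_0',X_2'$ unchanged, and every object of $\Der_\cN(q(D))$ arises with its given end objects.
\end{lem}

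\begin{proof}
Let $H,H'$ be the interfaces of $q(D),q(D')$, and consider the cube
\[
\begin{tikzcd}[row sep=0.8em,column sep=1.2em]
& H\ar[rr]\ar[dl]\ar[dd] && C_2\ar[dl]\ar[dd]\\
H'\ar[rr,crossing over]\ar[dd] && C_2' &\\
& C_1\ar[rr]\ar[dl] && X_1\ar[dl]\\
C_1'\ar[rr] && X_1'\ar[from=uu,crossing over] &
\end{tikzcd}
\]
The faces $[C_j,X_1;C_j',X_1']$ are pushouts along $\cM$-morphisms, hence pullbacks. The faces that define $H$ and $H'$ are pullbacks. By cancellation, so are the faces $[H,C_j;H',C_j']$.

The bottom face is VK for this cube: in (L) and (IL) the vertical arrows lie in $\cM$, and in (G) no condition is needed. So the top face is a pushout. Exchanging the indices shows that $[H,C_1;H',C_1']$ is a pushout; in (IL) this uses that $[C_2,X_1;C_2',X_1']$ is a pushout of a span of $\cM$-morphisms. Pasting with the outer squares of the extension gives a derivation of $q(D)$. The arrow $H\to H'$ lies in $\cN$, being a pullback of $C_1\to C_1'$.

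Conversely, take a derivation of $q(D)$ with $H\to H'$ in $\cN$. Define $C_1',C_2',X_1'$ by pushing out $H\to H'$ along the arrows from $H$ to $C_1,C_2,X_1$. These are pushouts along $\cM$-morphisms. Together with the given end objects they form, by cancellation, an $\cN$-extension $D\to D'$. In the cube, the top and bottom faces are now pushouts. The faces $[H,C_2;C_1,X_1]$ and $[H,C_1;H',C_1']$ are pullbacks, the second by Lemma~\ref{lem:basic}(I). The VK property shows that $H'=C_1'\times_{X_1'}C_2'$.

Finally, every object in the bottom row of $D'$ is a pushout of $H\to H'$. Hence extensions $D'\to D''$ under $D$ correspond bijectively to arrows $H'\to H''$ under $H$. Such an extension is an $\cN$-extension exactly when the arrow lies in $\cN$, since its components are pushouts of the arrow and the arrow is a pullback of them.
\end{proof}

\begin{defi}
A pair of rules $(p_2,p_1)$ is \emph{$\cN$-composable} if every connected component of $\Der_\cN(p_2,p_1)$ has an initial object. A choice of one initial object $u$ in each component is a \emph{universal family}, and we put $\comp{p_2}{u}{p_1}:=q(u)$.
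\end{defi}

\begin{thm}[Concurrency]\label{thm:conc}
A pair of linear rules is $\cN$-composable if and only if there are linear rules $q_i$ and an equivalence
\[
\Der_\cN(p_2,p_1)\simeq\textstyle\coprod_i\Der_\cN(q_i).
\]
In that case one may take for the $q_i$ the rules $\comp{p_2}{u}{p_1}$, with $u$ in a universal family. The equivalence then preserves end objects and composites.
\end{thm}

\begin{proof}
The component of an initial object $u$ is the category of $\cN$-extensions of $u$, so Lemma~\ref{lem:ext} applies. Conversely, each $\Der_\cN(q)$ has an initial object, namely the derivation whose vertical arrows are identities.
\end{proof}

The converse direction applies to arbitrary rules. Composability is therefore required by any concurrency theorem that is bijective and compatible with extensions.

\subsection{Associativity}

\begin{thm}\label{thm:formal}
Suppose that all pairs of linear rules are $\cN$-composable, and let $p_1,\dots,p_n$ be linear. Then every component of $\Der_\cN(p_n,\dots,p_1)$ has an initial object $T$. For every bracketing of $p_n,\dots,p_1$, the successive choices of members of universal families are in bijection with these components, and the iterated composite is isomorphic to $q(T)$. In particular, there is a bijection between pairs $(u_{21},u_{3(21)})$ and pairs $(u_{32},u_{(32)1})$ under which
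\begin{equation}\label{eq:assoc}
\comp{p_3}{u_{3(21)}}{\bigl(\comp{p_2}{u_{21}}{p_1}\bigr)}\;\cong\;\comp{\bigl(\comp{p_3}{u_{32}}{p_2}\bigr)}{u_{(32)1}}{p_1}.
\end{equation}
\end{thm}

\begin{proof}
For $n=1$ the identity derivation is initial, and its composite is $p_1$. For $n>1$, let $(p_{j+1},p_j)$ be an innermost bracket. Steps $j$ and $j+1$ of a derivation meet the other steps only in $X_{j-1}$ and $X_{j+1}$. The equivalence of Lemma~\ref{lem:ext} changes neither these objects nor the arrows between them. Applying it to the two steps therefore gives an equivalence
\[
\Der_\cN(p_n,\dots,p_1)\simeq\coprod_u\Der_\cN\bigl(p_n,\dots,p_{j+2},\,\comp{p_2}{u}{p_1}\big|_{(p_2,p_1):=(p_{j+1},p_j)},\,p_{j-1},\dots,p_1\bigr),
\]
where $u$ ranges over a universal family of $(p_{j+1},p_j)$, so that the middle rule is $q(u)$. This equivalence preserves composites up to isomorphism, because composition of spans is associative. The claim follows by induction.
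\end{proof}

It remains to find universal families. Let $p_1,p_2$ be linear. Call a cospan $O_1\to X\leftarrow I_2$ \emph{admissible} if $K_1\to O_1\to X$ and $K_2\to I_2\to X$ have pushout complements $C_1,C_2$. By Lemma~\ref{lem:basic}(III), a two-step derivation is determined up to isomorphism by its admissible cospan. An extension is the same as an arrow $X\to X'$ under $O_1$ and $I_2$ that carries each $C_j$ into $C_j'$.

\begin{exa}
Let $\cN=\cM$ and assume effective unions. Given an admissible cospan of $\cM$-morphisms, the pushout of its pullback is an $\cM$-subobject of $X$. It is admissible by Lemma~\ref{lem:basic}(IV). The pullback does not change under $\cM$-extensions, and the pushout cospan is jointly epic. So the admissible pushouts of spans of $\cM$-morphisms form a universal family, and \eqref{eq:assoc} is the associativity theorem of~\cite{BS}.
\end{exa}

For arbitrary matches, the pullback does change under extensions, and we must isolate the part that does not. For the rest of this subsection, $\bfC$ is rm-adhesive and has pushouts. Write $A=O_1$ and $B=I_2$. For a derivation $D$ with cospan $A\xrightarrow{a}X\xleftarrow{b}B$, put
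\[
P_D=A\times_XB,\qquad S_D=K_1\times_XK_2\subseteq P_D .
\]

\begin{defi}[compare~\cite{ACR}]
The \emph{essence} of $D$ is the least supplement $E$ of $S_D$ in $P_D$, if there is one, regarded as a span $B\leftarrow E\to A$. An \emph{essential overlap} of $p_2$ and $p_1$ is a span $B\leftarrow E\to A$ whose pushout is admissible and has this span as its essence. Overlaps are taken up to isomorphism.
\end{defi}

For presheaves, the essence is generated by the pairs $(\alpha,\beta)$ with $a\alpha=b\beta$ in which $\alpha$ is created by $p_1$ or $\beta$ is deleted by $p_2$. Its legs need not be monic.

\begin{lem}\label{lem:inv}
Let $D\to D'$ be an extension. Then $P_D$ is an $\cM$-subobject of $P_{D'}$, with $P_D\cap S_{D'}=S_D$ and $P_D\cup S_{D'}=P_{D'}$. If $\bfC$ has initial pushouts, then $D$ and $D'$ have the same essence.
\end{lem}

\begin{proof}
Drop the subscripts, and write $P,S,P',S'$. The subobject $P$ is the inverse image of the diagonal $\Delta$ under $a\times b\colon P'\to X\times_{X'}X$, so it is an $\cM$-subobject. We have $S'=\pi_A^{-1}K_1\cap\pi_B^{-1}K_2$, where $\pi_A,\pi_B$ are the projections of $P'$. Hence $P\cap S'=S$.

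Apply Lemma~\ref{lem:GL}(II) to the pushouts $[C_j,X;C_j',X']$. It gives $X\times_{X'}X=\Delta\cup(C_j\times_{X'}C_j)$ for $j=1,2$. Take inverse images under $a\times b$. Since $a^{-1}C_1=K_1$ and $b^{-1}C_2=K_2$, we obtain
\[
P'=P\cup\pi_A^{-1}K_1=P\cup\pi_B^{-1}K_2 .
\]
Distributivity now gives $P'=P\cup S'$.

Let $E,E'$ be the two essences. Then $E\cup S'=P\cup S'=P'$, so $E'\subseteq E\subseteq P$. Hence $E'\cup S=(E'\cup S')\cap P=P$, and so $E\subseteq E'$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $E$ be any supplement of $S_D$ in $P_D$, and let $Y=A+_EB$. Then $A\to Y\leftarrow B$ is admissible, and the induced arrow $g\colon Y\to X$ is an extension.
\end{lem}

\begin{proof}
Let $y_A,y_B$ be the injections of $Y$, and let $\iota\colon Y_1\to Y$ be the inverse image of $C_1$ under $g$. By symmetry it is enough to show that $[K_1,A;Y_1,Y]$ is a pushout. Form the pushout $Y'=A+_{K_1}Y_1$, with injections $a',\iota'$ and comparison $c\colon Y'\to Y$. We construct an inverse of $c$.

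Put $P_1=K_1\times_XB$, $B_1=b^{-1}C_1$ and $E_1=E\cap P_1$. Pulling back $[K_1,A;C_1,X]$ along $b$ gives a pushout $[P_1,P_D;B_1,B]$. Since $S_D\subseteq P_1$, we have $E\cup P_1=P_D$, so $[E_1,E;P_1,P_D]$ is a pushout. By pasting,
\[
B=E+_{E_1}B_1 .
\]
The arrow $y_B$ restricts to an arrow $B_1\to Y_1$. The two arrows $E_1\to K_1\to Y_1$ and $E_1\to B_1\to Y_1$ agree, because they agree after the monomorphism $\iota$. So $E\to A\to Y'$ and $B_1\to Y_1\to Y'$ induce an arrow $b'\colon B\to Y'$, and $cb'=y_B$. The arrows $a'$ and $b'$ agree on $E$. They induce $s\colon Y\to Y'$ with $sy_A=a'$ and $cs=\id$.

By cancellation, $[Y_1,Y';C_1,X]$ is a pushout along the $\cM$-morphism $\iota'$, hence a pullback. The arrow $gc\,s\iota=g\iota$ factors through $C_1$, so $s\iota=\iota't$ for some $t\colon Y_1\to Y_1$. Applying $c$ gives $\iota=\iota t$, so $t=\id$. Therefore $sc\iota'=\iota'$ and $sca'=a'$, that is, $sc=\id$.
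\end{proof}

\begin{thm}[Associativity for arbitrary matches]\label{thm:main}
Let $\bfC$ be an rm-adhesive category with pushouts. All pairs of linear rules are composable if and only if $\bfC$ has initial pushouts. In that case the pushouts of the essential overlaps form universal families, and composition along essential overlaps is associative in the sense of \eqref{eq:assoc} and, for any number of rules, of Theorem~\ref{thm:formal}.
\end{thm}

\begin{proof}
Suppose that $\bfC$ has initial pushouts. For a derivation $D$, let $u(D)$ be the pushout of its essence. By Lemma~\ref{lem:glue}, this is a derivation with an extension $u(D)\to D$. By Lemma~\ref{lem:inv}, the essence is constant on the component of $D$. So it is an essential overlap, and $u(D)$ maps to every object of the component. It does so uniquely, since its cospan is jointly epic. Distinct essential overlaps give distinct components, again by Lemma~\ref{lem:inv}. Associativity now follows from Theorem~\ref{thm:formal}.

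Conversely, suppose that all pairs are composable, and let $S\subseteq A$ be an $\cM$-subobject. Take $p_1=(A\leftarrow S=S)$ and $p_2=\id_A$, and let $D$ have the cospan $A=A=A$. Then $P_D=A$ and $S_D=S$. Let $u$ be initial in the component of $D$. By Lemma~\ref{lem:inv}, $P_u$ is a supplement of $S$ in $A$.

Let $E$ be any supplement of $S$. By Lemma~\ref{lem:glue}, $A+_EA$ defines a derivation $D_E$ in the same component, and $P_{D_E}=E$ by Lemma~\ref{lem:basic}(I). The extension $u\to D_E$ gives $P_u\subseteq E$. So $P_u$ is the least supplement of $S$.
\end{proof}

Adhesivity alone is not enough. In the topos of sheaves on $\mathbb R$, the supplements of the subobject $\mathbb R\setminus\{0\}$ of the terminal object are the open neighbourhoods of $0$, and there is no least one.

The theorem also yields intermediate matching conditions, such as graph matches that are only required to be injective on vertices.

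\begin{cor}
Let $\bfC$ be rm-adhesive with pushouts and initial pushouts. Let $\cN$ be a class of matches that is the right class of an orthogonal factorisation system $(\mathcal E,\cN)$. Then all pairs of linear rules are $\cN$-composable, so \eqref{eq:assoc} holds for matches in $\cN$.
\end{cor}

\begin{proof}
Let $u$ be initial in a component of $\Der(p_2,p_1)$, and let $H$ be the interface of $q(u)$. By Lemma~\ref{lem:ext}, the component is equivalent to the coslice $H/\bfC$. Let $u_e$ be the derivation that corresponds to an arrow $e\in\mathcal E$ out of $H$. By uniqueness of factorisations, each $D$ in the component receives exactly one $\cN$-extension from exactly one $u_e$, up to isomorphism of $e$. If $D\in\Der_\cN$, then $u_e\in\Der_\cN$, because $gf,g\in\cN$ implies $f\in\cN$. So the $u_e$ that lie in $\Der_\cN$ form a universal family.
\end{proof}

\subsection{Necessity of the hypotheses}

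Call a derivation of $(p_2,p_1)$ \emph{tight} if $O_1\to X_1\leftarrow I_2$ is jointly epic. The following lemma holds for arbitrary rules.

\begin{lem}\label{lem:tight}
Let $\bfC$ be of finite type. Every two-step derivation $D$ admits an $\cM$-extension $D^\flat\to D$ with $D^\flat$ tight, and any two such extensions differ by a unique isomorphism. Moreover, $D\in\Der_\cM$ if and only if $D^\flat\in\Der_\cM$.
\end{lem}

\begin{proof}
Let $Y\subseteq X_1$ be the $\cM$-image of $O_1+I_2\to X_1$. Factor $K_1\to C_1$ as an epimorphism $K_1\to K'$ followed by an $\cM$-morphism, and put $O'=O_1+_{K_1}K'$. Then $[K',O';C_1,X_1]$ is a pushout along an $\cM$-morphism. Since $O_1\to O'$ is epic, $O'\to X_1$ factors through $Y$. By Lemma~\ref{lem:basic}(IV), $C_1\times_{X_1}Y$ is a pushout complement of $K'\to O'\to Y$, and hence of $K_1\to O_1\to Y$. Treat $C_2$ in the same way, and form the end objects as pushouts. This gives $D^\flat$.

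In any $\cM$-extension from a tight derivation to $D$, the middle object must be the image $Y$. The two objects next to it must be the pullbacks $C_j\times_{X_1}Y$, by Lemma~\ref{lem:basic}(I), and the end objects are pushouts. This gives uniqueness. The last claim holds because, for $g\in\cM$, we have $gf\in\cM$ if and only if $f\in\cM$.
\end{proof}

\begin{thm}\label{thm:nec}
Let $\bfC$ have pullbacks and pushouts, and let $\cM$ be the class of regular monomorphisms. Consider the condition
\begin{equation}\tag{P}
\text{for every $K\to A$ in $\cM$, the functor $A+_K-\colon K/\bfC\to\bfC$ preserves pullbacks.}
\end{equation}
\begin{enumerate}
\item Let $p=(A\leftarrow K\to I)$ be any rule such that $(\id_B,p)$ is composable for all $B$. Then $A+_K-$ preserves pullbacks, and $K\to A$ is monic. Symmetrically, if all $(p,\id_B)$ are composable, then $K\to I$ is monic.
\item Condition \textup{(P)} implies effective unions.
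\item If $\bfC$ is of finite type, all pairs of linear rules are composable if and only if \textup{(P)} holds.
\item If $\bfC$ has stable pushouts, as every quasitopos does, all pairs of linear rules are composable if and only if $\bfC$ is rm-adhesive and has initial pushouts.
\end{enumerate}
\end{thm}

\begin{proof}
(I) Put $F=A+_K-$. The category $\Der(\id_B,p)$ is equivalent to the category of elements of the functor $\Hom(B,F-)$ on $K/\bfC$. If its components have initial objects, this functor is a coproduct of representables, so it preserves connected limits. As $B$ is arbitrary, $F$ preserves connected limits.

Regard $R=K\times_AK$ as an object under $K$ by means of the diagonal $d$. Then $d$ is the equaliser of the two projections. These have the same image $FR\to A$ under $F$, so $Fd$ is invertible. But $Fd$ is a pushout of the $\cM$-morphism $d$. So $d$ is invertible by Lemma~\ref{lem:basic}(I), and $K\to A$ is monic.

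(II) We use a construction from \cite[Section~4]{GL}. Let $U,V$ be $\cM$-subobjects of $X$. Put $O=X+_UX$, with injections $i_1,i_2$ and codiagonal $\nabla$. Let $K=\nabla^{-1}V$, and let $\pi\colon O\to Y$ be the pushout of $K\to V$ along $K\to O$. Condition (P), applied to the kernel pair of $K\to V$, says that
\begin{equation}\label{eq:kp}
[K,\,O;\;K\times_VK,\;O\times_YO]
\end{equation}
is a pushout, where $O$ is embedded as the diagonal.

The arrows $\pi i_1,\pi i_2\colon X\to Y$ have a common retraction, induced by $\nabla$. So their pullback $W$ is also their equaliser. It is an $\cM$-subobject of $X$ that contains $U$ and $V$. At the same time, $W$ is an $\cM$-subobject of $O\times_YO$: it is the intersection of the inverse images of $i_1$ and $i_2$ under the two projections. It meets the diagonal in the equaliser of $i_1$ and $i_2$, which is $U$. It meets $K\times_VK=K\times_YK$ in $V$. By Lemma~\ref{lem:basic}(II), pulling back \eqref{eq:kp} to $W$ gives $W=U+_{U\cap V}V$.

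(III) Necessity follows from (I). Assume (P), and let $p_1,p_2$ be linear. There are finitely many tight derivations up to isomorphism, since $O_1+I_2$ has finitely many quotients. There is at most one extension from a tight derivation to any derivation.

By (P), the objectwise pullback of two extensions $D'\to D\leftarrow D''$ is again a derivation. Together with Lemma~\ref{lem:tight}, this shows that the tight derivations mapping to $D$ form, up to isomorphism, a finite, non-empty, downward directed poset. Let $u(D)$ be its least element. Given an extension $D\to D'$, the derivation $u(D)$ maps to $D'$, so there is an extension $u(D')\to u(D)$. Then $u(D')$ maps to $D$, so there is also an extension $u(D)\to u(D')$. Hence $u(D)\cong u(D')$, and $u(D)$ is initial in its component.

(IV) By (I), (II) and Lemma~\ref{lem:GL}(I), composability of all linear pairs makes $\bfC$ rm-adhesive. Now apply Theorem~\ref{thm:main}.
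\end{proof}

\section{From derivations to rule algebras}\label{sec:alg}

Theorem~\ref{thm:nec} limits what can be achieved by bijections. At the level of algebras the obstructions disappear, because derivations that are counted too often can be subtracted.

\begin{asm}\label{asm}
In this section $\bfC$ is of finite type, and one of the settings (L), (IL), (G) is fixed. In (IL) and (G) we also assume that each composable pair of arrows has finitely many pushout complements up to isomorphism.
\end{asm}

The last condition holds in the examples of Section~\ref{sec:bg}, where a pushout complement of $K\to A\to X$ has size bounded in terms of $K$ and $X$.

\begin{defi}
Let $\cR$ be the real vector space with a basis vector $\delta(p)$ for each isomorphism class of rules of the chosen setting. Let $\hat\bfC$ be the real vector space with a basis vector $\ket X$ for each isomorphism class of objects. Define linear maps $\rho\colon\cR\to\mathrm{End}(\hat\bfC)$ and $\sigma\colon\cR\to\mathrm{End}(\cR)$ by
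\[
\rho(\delta(p))\ket X=\sum_d\ket{X_1^d},\qquad
\sigma(\delta(p))\,\delta(r)=\sum_d\delta\bigl(q(d)\circ r\bigr)\quad\text{for }r=(X\leftarrow H\to W).
\]
Here $d$ ranges over the derivations of $p$ with source $X$, up to isomorphisms that fix $X$, and $X_1^d$ is the result of $d$. Define $\sigma_\cM$ in the same way, with $d\in\Der_\cM(p)$.
\end{defi}

These sums are finite. For input-linear $p$, they run over all morphisms $I\to X$ that satisfy the gluing condition. Thus $\rho$ is the analogue, for arbitrary matches, of the canonical representation of~\cite{BS}. It does not separate rules, even for finite sets. The map $\sigma$ refines $\rho$ by recording the span that connects the current object to the initial one.

For a quotient $e\colon K\to K'$ of the interface of $p$, let $p_e=(O+_KK'\leftarrow K'\to I+_KK')$ be the quotient rule~\cite{HMP}. Define $Z\colon\cR\to\cR$ by
\[
Z\delta(p)=\sum_e\delta(p_e).
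\]
Proper quotients of $K$ have fewer quotients than $K$. Hence $Z$ is unitriangular, and it is invertible over $\mathbb Z$.

\begin{thm}\label{thm:alg}
Under Assumption~\ref{asm}, the following hold.
\begin{enumerate}
\item There is a unique bilinear product $*$ on $\cR$ with $\sigma(R_2*R_1)=\sigma(R_2)\sigma(R_1)$. It is associative. Its unit is $\delta(\id_0)$, where $0$ is the initial object, and $\rho$ is a representation of the unital algebra $(\cR,*)$.
\item With $D$ ranging over the isomorphism classes of tight derivations of $(p_2,p_1)$,
\begin{equation}\label{eq:prod}
\delta(p_2)*\delta(p_1)=Z^{-1}\sum_D\frac{\delta(q(D))}{|\Aut D|}.
\end{equation}
In settings \textup{(L)} and \textup{(G)} the groups $\Aut D$ are trivial, so the structure constants are integers.
\item Let $\delta(p_2)*_\cM\delta(p_1)$ be the sum in \eqref{eq:prod}, restricted to $D\in\Der_\cM$ and without $Z^{-1}$. Then $Z\colon(\cR,*)\to(\cR,*_\cM)$ is an isomorphism of algebras.
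\item If $p_1,p_2$ are linear and composable, then $\delta(p_2)*\delta(p_1)=\sum_u\delta(\comp{p_2}{u}{p_1})$, where $u$ ranges over a universal family.
\end{enumerate}
\end{thm}

For linear rules and effective unions, the tight derivations in $\Der_\cM$ are the admissible pushouts of spans of $\cM$-morphisms. In that case $*_\cM$ is the product of~\cite{BS}.

\begin{proof}
\emph{Step 1: rigidity.} Let $[K,A;C,X]$ be a pushout, and let $\varphi$ be an automorphism of $C$ under $K$ and over $X$. We claim that $\varphi=\id$ if $K\to A$ lies in $\cM$ or if $\bfC$ is rm-adhesive.

In the first case $C\to X$ is monic. In the second case, $\varphi$ fixes the $\cM$-image $K'$ of $K$ in $C$, and $[K',A+_KK';C,X]$ is a pushout. By Lemma~\ref{lem:GL}(II), $C\times_XC$ is the union of the diagonal and $K'\times_XK'$. Take inverse images under $(\id,\varphi)$. Then $C$ is the union of $K'$ and the equaliser of $\id$ and $\varphi$. This equaliser contains $K'$, so $\varphi=\id$.

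It follows that, in all three settings, no derivation has a non-trivial automorphism that fixes its source. Hence
\begin{equation}\label{eq:two}
\sigma(\delta(p_2))\,\sigma(\delta(p_1))\,\delta(r)=\sum_{D'}\delta\bigl(q(D')\circ r\bigr),
\end{equation}
where $D'$ ranges over the two-step derivations with source $X$, up to isomorphisms that fix $X$. The same holds for $\sigma_\cM$, with $D'\in\Der_\cM$.

An automorphism of a tight derivation fixes $X_1$. In (L) and (G), the claim then shows that it is the identity.

\emph{Step 2: $\sigma=\sigma_\cM Z$.} In a derivation of $p$, factor $K\to C$ as a quotient $e$ followed by an $\cM$-morphism. By cancellation this gives an object of $\Der_\cM(p_e)$ with the same bottom row. The factorisation is unique, and pasting reverses the construction.

\emph{Step 3: $\sigma_\cM$ is injective.} Let $R=\sum_pc_p\delta(p)\neq0$. Among the input objects of the rules with $c_p\ne0$, choose one, $I$, with the fewest $\cM$-subobjects. Consider a derivation with source $I$ in $\Der_\cM(p)$, where $c_p\ne0$. Its match is invertible, by minimality. So $K\to C$ is invertible by Lemma~\ref{lem:basic}(I), and the composite of the derivation is isomorphic to $p$. Each invertible match gives exactly one such derivation. Therefore
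\[
\sigma_\cM(R)\,\delta(\id_I)=|\Aut I|\sum_{p\text{ with input}\,\cong\,I}c_p\,\delta(p)\neq0 .
\]
By Step 2, $\sigma$ is injective too.

\emph{Step 4: products.} By Assumption~\ref{asm}, there are finitely many tight derivations $D$ up to isomorphism. By Lemma~\ref{lem:tight}, each $D'$ in \eqref{eq:two} receives $\cM$-extensions from exactly one $D$, and there are exactly $|\Aut D|$ of them. By Step 1, they are pairwise non-isomorphic over the source $X$. By Lemma~\ref{lem:ext}, the $\cM$-extensions of $D$ with source $X$ correspond to the objects of $\Der_\cM(q(D))$ with source $X$, and composites are preserved. Hence
\[
\sigma(\delta(p_2))\,\sigma(\delta(p_1))=\sum_D\frac{\sigma_\cM(\delta(q(D)))}{|\Aut D|}.
\]
By Step 2, the product \eqref{eq:prod} makes $\sigma$ multiplicative. Restricting the argument to $\Der_\cM$, by the last claim of Lemma~\ref{lem:tight}, shows that $\sigma_\cM$ is multiplicative for $*_\cM$.

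\emph{Step 5: conclusion.} Since $\sigma$ is injective and composition of operators is associative, $*$ is unique and associative. The rule $\id_0$ has exactly one derivation from each object, so $\sigma(\delta(\id_0))$ is the identity and $\delta(\id_0)$ is the unit. The surjection $\delta(X\leftarrow H\to W)\mapsto\ket X$ intertwines $\sigma$ and $\rho$, so $\rho$ is a representation. This proves (I) and (II). Item (III) follows from $\sigma=\sigma_\cM Z$ and the injectivity of $\sigma_\cM$.

For (IV), an initial derivation $u$ is tight, since $u^\flat\to u$ is monic and has a section. So the universal family is finite. By Theorem~\ref{thm:conc} and \eqref{eq:two}, the two sides have the same image under $\sigma$.
\end{proof}

\subsection{Signs of the structure constants}

Distinct derivations can have isomorphic composites. So the absence of a universal family does not by itself produce a negative structure constant. For stable pushouts we show that cancellation can never remove all the negative terms.

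\begin{thm}\label{thm:pos}
Let $\bfC$ be of finite type, with finite limits and stable pushouts. The following are equivalent.
\begin{enumerate}
\item The algebra $(\cR,*)$ of linear rules has non-negative structure constants.
\item $\bfC$ has effective unions.
\item $\bfC$ is rm-adhesive.
\item All pairs of linear rules are composable.
\end{enumerate}
\end{thm}

\begin{proof}
The implications (II)$\Rightarrow$(III)$\Rightarrow$(IV)$\Rightarrow$(I) are given by Lemma~\ref{lem:GL}(I), Theorem~\ref{thm:main} and Theorem~\ref{thm:alg}(IV). Suppose that (II) fails. We construct a product with a negative coefficient.

\emph{A minimal failure.} Passing to an $\cM$-image, we find $\cM$-subobjects $U,V\subseteq X$ such that $c\colon U+_{U\cap V}V\to X$ is epic but not invertible. Choose such an $X$ with the fewest $\cM$-subobjects. Then unions are effective inside every proper $\cM$-subobject of $X$.

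We claim that $V$ has no proper supplement in $X$. Let $S$ be a supplement. Pulling back to $U$ gives $U=(S\cap U)+_{S\cap U\cap V}(U\cap V)$. Put $T=(S\cap U)+_{S\cap U\cap V}(S\cap V)$. Then $c$ is the arrow
\[
T+_{S\cap V}V\longrightarrow S+_{S\cap V}V=X,
\]
which is a pushout of $T\to S$. If $S$ were proper, then $T\to S$, and with it $c$, would lie in $\cM$. As $c$ is epic, it would be invertible. This proves the claim.

\emph{The rules.} Let $O$ be the result of gluing $n$ copies of $X$ along $U$, with injections $i_1,\dots,i_n\in\cM$ and codiagonal $\nabla\colon O\to X$. Put $K=\nabla^{-1}V$. A supplement of $K$ in $O$ pulls back along each $i_j$ to a supplement of $V$, so it contains every $i_j$. Hence $K$ has no proper supplement.

The injections are distinct, because $U\neq X$. So permuting them gives $n!$ distinct automorphisms of $O$, all of which preserve $K$. Put
\[
p=(O\leftarrow K=K),\qquad\bar p=(K=K\to O),
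\]
and let $\gamma_T$ be the coefficient of $\delta(\id_T)$ in $\delta(\bar p)*\delta(p)$. By Lemma~\ref{lem:basic}(I), a linear rule has invertible legs if and only if any one of its pushouts does. Thus $Z$ preserves both the span of the identity rules and the span of the remaining rules.

\emph{A lower bound: $\gamma_K\ge n!$.} Let $D$ be a tight derivation of $(\bar p,p)$ whose composite is an identity rule. This means that $C_1$ and $C_2$ are the same subobject $C$ of $X_1$, and then $q(D)\cong\id_C$. Write $O\xrightarrow aX_1\xleftarrow bO$ for the cospan of $D$.

Let $C'$ be the $\cM$-image of the arrow $K\to C$ of the first step. Then $Y'=O+_KC'$ is a supplement of $C$ in $X_1$, and $a$ factors through it. By stability, $b^{-1}Y'$ is a supplement of $b^{-1}C=K$. So $b$ factors through $Y'$ as well. Tightness gives $Y'=X_1$, and so $C'=C$. Thus $C$ is a quotient of $K$.

Now $Z^{-1}\delta(\id_C)$ equals $\delta(\id_C)$ plus a combination of identity rules on proper quotients of $C$. None of those is isomorphic to $K$. By \eqref{eq:prod}, $\gamma_K$ is the number of these derivations $D$ with $C\cong K$. Taking $a=\id_O$ and for $b$ one of the $n!$ automorphisms gives $n!$ non-isomorphic ones.

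\emph{An upper bound for $\sum_T\gamma_T$.} Apply $\sigma(\delta(\bar p)*\delta(p))$ to $\delta(\id_1)$, where $1$ is the terminal object, and take the coefficient of $\delta(\id_1)$. Only identity rules contribute, and each has exactly one derivation from $1$. So the coefficient is $\sum_T\gamma_T$.

By \eqref{eq:two}, the coefficient is also a number of two-step derivations from $1$. Their first step is unique, with result $Y=O+_K1$. Hence
\[
\sum_T\gamma_T\le|\Hom(O,Y)|\le|\Hom(X,Y)|^n .
\]
The $n$ arrows $X\xrightarrow{i_j}O\to Y$ agree on $U$ and on $V$, so they coincide, because $c$ is epic. Therefore $Y$ is a quotient of $X+1$. There are finitely many such quotients, so $|\Hom(X,Y)|\le\kappa$ for some $\kappa$ independent of $n$.

When $n!>\kappa^n$, we have $\gamma_K>\sum_T\gamma_T$. So some $\gamma_T$ is negative.
\end{proof}

In particular, the algebra of finite simple graphs with arbitrary matches has negative structure constants: the two endpoints of an edge do not have an effective union.

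\subsection{Examples: sets and graphs}

In the examples we omit $\delta$, and we write $p\oplus p'$ for the componentwise coproduct of two rules.

\begin{exa}[The oscillator algebra]
In finite sets, let $x^\dagger$ create a point, let $x$ delete a point, and let $\nu$ be the identity rule on a point. Listing the essential overlaps gives
\[
x*x^\dagger=x^\dagger*x+\id_\emptyset,\qquad \nu*x^\dagger=x^\dagger*\nu+x^\dagger,\qquad x*\nu=\nu*x+x .
\]
The linear rule that creates $o$ points, preserves $k$ and deletes $i$ is exactly the ordered monomial $(x^\dagger)^{*o}*\nu^{*k}*x^{*i}$, since only empty overlaps occur in this product. So the linear rules form the normally ordered basis of the Heisenberg--Weyl algebra extended by a number operator. The entries of $Z$ are Stirling numbers of the second kind.
\end{exa}

\begin{exa}[Directed multigraphs]
Let $e_+$ create an edge between two preserved vertices, and let $e_-$ delete one. The product $e_-*_\cM e_+$ is a sum over eight overlaps. With arbitrary matches there are two:
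\[
e_-*e_+=(e_-\oplus e_+)+\id_{\bullet\,\bullet}.
\]
If the first rule creates a loop instead, the non-empty essential overlap is an edge, mapped non-injectively onto that loop.
\end{exa}

\begin{exa}[Merging]
In finite sets, let $\mu$ merge two points. After $\mu$ has been applied to $X$ at a pair $(v,w)$, there remain $|X|-1$ points if $v\ne w$, and $|X|$ points if $v=w$. In the second case the derivation leaves $X$ unchanged. Comparing the actions under $\sigma$ gives
\[
\nu*\mu=(\mu\oplus\nu)-\mu+\nu .
\]
So negative coefficients occur for non-linear rules even in the category of finite sets.
\end{exa}

\begin{exa}[Undirected multigraphs]
The category $\mathbf{uGraph}$ satisfies all the hypotheses of~\cite{BS}, including effective unions. Let $e_+$ create an edge, let $\ell$ create a loop, and let $B$ be the graph with two vertices and one edge between them. There are two morphisms from $B$ onto an edge with distinct endpoints, but only one onto a loop. Hence
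\[
\id_B*e_+=(e_+\oplus\id_B)+2e_+-\ell .
\]
By Theorem~\ref{thm:alg}(IV), this pair of linear rules is not composable. So the hypotheses of~\cite{BS} do not suffice for bijective composition with arbitrary matches, and stability cannot be dropped from Theorem~\ref{thm:pos}. The rule algebra exists nonetheless.
\end{exa}

\section{Conclusion and open questions}\label{sec:end}

Monic matching is not needed for associativity. For linear rules in an adhesive category with pushouts, composition with arbitrary matches exists exactly when initial pushouts do, and it is then associative by a canonical bijection. For categories of finite type, the rule algebra exists well beyond this range. The matching convention selects a basis of it, and with finite limits and stable pushouts the van Kampen property says exactly that the basis for arbitrary matches has non-negative structure constants.

Two cases remain open. First, without stable pushouts we do not know whether non-negative structure constants imply condition (P); the converse follows from Theorems~\ref{thm:nec}(III) and~\ref{thm:alg}(IV). Second, Theorem~\ref{thm:alg} makes no claim about rules that are not input-linear in categories that are not rm-adhesive. We also note that finite type is a stronger assumption than the finitarity used for the algebras of~\cite{BS}; Theorem~\ref{thm:main} needs neither. It would be natural to extend the results to application conditions and to sesqui-pushout rewriting.

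\begin{thebibliography}{99}

\bibitem{ACR} G.~G. Azzi, A. Corradini and L. Ribeiro. On the essence and initiality of conflicts in $\cM$-adhesive transformation systems. \emph{J. Log. Algebr. Methods Program.} 109, 2019.

\bibitem{Behr} N. Behr. Sesqui-pushout rewriting: concurrency, associativity and rule algebra framework. \emph{EPTCS} 309, 2019. arXiv:1904.08357.

\bibitem{BHK} N. Behr, R. Harmer and J. Krivine. Fundamentals of compositional rewriting theory. \emph{J. Log. Algebr. Methods Program.} 135, 2023. arXiv:2204.07175.

\bibitem{BK} N. Behr and J. Krivine. Compositionality of rewriting rules with conditions. \emph{Compositionality} 3(2), 2021.

\bibitem{BMZ} N. Behr, P.-A. Melli\`es and N. Zeilberger. Convolution products on double categories and categorification of rule algebras. In \emph{FSCD 2023}, LIPIcs 260, 17:1--17:20.

\bibitem{BS} N. Behr and P. Soboci\'nski. Rule algebras for adhesive categories. \emph{Log. Methods Comput. Sci.} 16(3):2, 2020. arXiv:1807.00785.

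\bibitem{Diers} Y. Diers. Familles universelles de morphismes. \emph{Ann. Soc. Sci. Bruxelles} 93, 1979.

\bibitem{EEPT} H. Ehrig, K. Ehrig, U. Prange and G. Taentzer. \emph{Fundamentals of Algebraic Graph Transformation}. Springer, 2006.

\bibitem{EGH} H. Ehrig, U. Golas and F. Hermann. Categorical frameworks for graph transformation and HLR systems based on the DPO approach. \emph{Bull. EATCS} 102, 2010.

\bibitem{EPS} H. Ehrig, M. Pfender and H.~J. Schneider. Graph-grammars: an algebraic approach. In \emph{14th Annual Symposium on Switching and Automata Theory}, IEEE, 1973.

\bibitem{GL} R. Garner and S. Lack. On the axioms for adhesive and quasiadhesive categories. \emph{Theory Appl. Categ.} 27, 2012. Numbering as in arXiv:1108.2934.

\bibitem{HMP} A. Habel, J. M\"uller and D. Plump. Double-pushout graph transformation revisited. \emph{Math. Structures Comput. Sci.} 11, 2001.

\bibitem{LS} S. Lack and P. Soboci\'nski. Adhesive and quasiadhesive categories. \emph{RAIRO Theor. Inform. Appl.} 39, 2005.

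\bibitem{LBOST} L. Lambers, K. Born, F. Orejas, D. Str\"uber and G. Taentzer. Initial conflicts and dependencies: critical pairs revisited. In \emph{Graph Transformation, Specifications, and Nets}, LNCS 10800, 2018.

\bibitem{LKLT} A. Lauer, J. Kosiol, L. Lambers and G. Taentzer. Conflict essences for transformation rules with nested application conditions (long version). arXiv:2605.04947, 2026.

\bibitem{Lov} L. Lov\'asz. Operations with structures. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967.

\end{thebibliography}

\end{document}
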